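# A short bijective proof of the partition identities associated with $A_r$ surface singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Afsharijoo, González Pérez and Mourtada defined sets $\mathcal F_r$ ($r\ge 2$) of three-colored partitions and proved that the number of partitions of $n$ in $\mathcal F_r$ does not depend on $r$. It equals the number of partitions of $n$ in which $1$ has three colors and every other part has two. We give a short, self-contained bijective proof. One move, the same for all $r$, arranges partitions into chains, and each chain contains exactly one member of each $\mathcal F_r$. The same argument gives a refinement by two statistics and extends the theorem from Gordon's difference $2$ to any difference $d\geq 1$.

## 1. The theorem

A *three-colored partition* of $n$ is a multiset of positive integers with sum $n$, each colored black, red or green. Let $k$ be its smallest black part, and let $i_1\le i_2\le\cdots$ be its red parts.

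Fix $r\ge2$. We call a three-colored partition *Gordon* if its green parts $\gamma_1\ge\dots\ge\gamma_m$ satisfy Gordon's condition [9]:
$$\gamma_j-\gamma_{j+r-1}\ge2\qquad(1\le j\le m-r+1).$$
This forces at most $r-1$ green parts to equal $1$, so it says exactly that the green parts lie in the class called $\mathcal B_{r,r}$ in [1].

Following [1], let $\mathcal F_r$ be the set of Gordon partitions that satisfy one of these conditions:

1. There is no black part, or there is no red part.
2. Black and red occur, green does not, and either
   - (a) there are fewer than $k$ red parts, or
   - (b) there are at least $k$ red parts and $k+i_k\ge r$.
3. All three colors occur, and either
   - (a) there are fewer than $k$ red parts, or
   - (b) there are at least $k$ red parts, $k+i_k\ge r$, and fewer than $k+i_k-r+1$ green parts exceed $1$.

Let $F_r(n)$ be the number of partitions of $n$ in $\mathcal F_r$.

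**Theorem 1** (Afsharijoo, González Pérez and Mourtada [1, Theorem 2]). *For every $n\ge0$,*
$$F_2(n)=F_3(n)=F_4(n)=\cdots .$$
*The common value is the number of partitions of $n$ in which the part $1$ may appear in three colors and every other part in two colors.*

### Previous work

The theorem was suggested by a conjectural description of the initial ideal of the arc space of $xy=z^r$. Related two-colored identities for $xy=0$ appear in [4].

The only earlier proof of Theorem 1 that I know is the one in [1]. It splits $\mathcal F_r$ into six classes and computes their generating functions. The hardest class is handled with multiple sums of Andrews–Gordon type. These are derived from a length refinement of a theorem of Afsharijoo, Dousse, Jouhet and Mourtada [3], and the refinement rests on two initial ideals of the arc space of a fat point [2, 5, 8]. The dependence on $r$ cancels when the six series are added.

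### What is new

The proof in Section 2 is an explicit bijection with one lemma. It uses no generating functions, no algebra and no outside results. It also explains the definition of $\mathcal F_r$: the inequalities in 2(b) and 3(b) say that one more move would violate Gordon's condition. The same proof gives the more general Theorem 2 in Section 4, which is new as far as I know.

The insertion that undoes our move is the basic step of Zeilberger's Algorithm Z [6, 7]; see [10] for a recent application of that algorithm to colored partitions. The one property of the insertion that we need is proved below.

## 2. Proof of Theorem 1

### Step 1. Rewriting the definition

Put $k=\infty$ if there is no black part. Put $i_j=\infty$ if there are fewer than $j$ red parts, including when $j=\infty$. Define
$$c_0=k+i_k,\qquad c_a=\text{the number of green parts that are}\ \ge a\quad(a\ge1).$$
Thus $2\le c_0\le\infty$, and $c_1\ge c_2\ge\cdots$ are the column heights of the green Young diagram.

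Gordon's condition says that, for each $a\ge1$, fewer than $r$ green parts lie in $\{a,a+1\}$. In other words, $c_a-c_{a+2}<r$ for all $a\geq 1$.

Conditions 1, 2(a) and 3(a) together make up the case $c_0=\infty$. Conditions 2(b) and 3(b) both say that $c_0$ is finite and $c_0-c_2\ge r$. Hence
$$\lambda\in\mathcal F_r\iff \text{the inequality } c_a-c_{a+2}<r\text{ holds for all } a\ge1\text{ and fails for } a=0. \tag{1}$$

Call a three-colored partition *admissible* if $c_0\ge c_1$. Every member of $\mathcal F_r$ is admissible, because (1) gives
$$c_1<c_3+r\le c_2+r\le c_0. \tag{2}$$

### Step 2. The move

The following move applies to every admissible partition with $c_0<\infty$.

> **Move.** Delete one black part $k$ and one red part $i_k$. Attach a new first column of height $c_0=k+i_k$ to the green diagram.

Since $c_0\ge c_1$, the new green diagram is a Young diagram. The sum of all the parts is unchanged.

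**Lemma.** *If a three-colored partition $\mu$ is admissible and has at least two green parts, then exactly one partition moves to $\mu$. Otherwise none does.*

*Proof.* The symbols $k$, $i_j$, $c_a$ refer to $\mu$. Put $N=c_1$. A move creates a first column of height at least $2$, so we may assume $N\ge2$.

To undo a move we must remove the first green column and insert a black part $j$ and a red part $N-j$. After the insertion, $j$ must be the smallest black part and $N-j$ must be the $j$-th smallest red part. Conversely, any such insertion gives a partition that is admissible, because $N\ge c_2$, and that moves to $\mu$.

Set $i_0=1$. The requirements on the integer $j\ge1$, including $N-j\geq 1$, are then
$$j\le k\qquad\text{and}\qquad i_{j-1}\le N-j\le i_j .$$
The second requirement can be written as
$$(j-1)+i_{j-1}<N\le j+i_j .$$
The sequence $(j+i_j)_{j\ge0}$ is nondecreasing, starts at $1<N$, and is eventually $\infty$. So exactly one $j$ meets the second requirement, namely the least $j$ with $j+i_j\ge N$. This $j$ satisfies $j\le k$ if and only if $k+i_k\ge N$, that is, if and only if $\mu$ is admissible. $\square$

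### Step 3. Counting chains

By the lemma, the move is injective and preserves admissibility. It also lowers the number of black parts. So the admissible partitions of $n$ split into disjoint finite chains
$$\lambda^{(0)}\to\lambda^{(1)}\to\cdots\to\lambda^{(t)}\qquad(t\ge0),$$
where nothing moves to $\lambda^{(0)}$, and $\lambda^{(t)}$ has $c_0=\infty$. We count the chains in two ways.

*First count.* By the lemma, the first members of the chains are the admissible partitions of $n$ with at most one green part. Admissibility is automatic here, since $c_0\ge2>c_1$. Replace the green part $m$, if there is one, by $m$ green ones. This is a bijection onto the three-colored partitions of $n$ whose green parts all equal $1$. So the number of chains is the number of partitions of $n$ in which $1$ has three colors and every other part has two.

*Second count.* A move $\lambda\to\mu$ changes the green column heights from $(c_1,c_2,\dots)$ to $(c_0,c_1,c_2,\dots)$, where the $c_a$ refer to $\lambda$. Therefore
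$$\mu\text{ is Gordon}\iff\lambda\text{ is Gordon and }c_0-c_2<r. \tag{3}$$
The first member of a chain is Gordon, because it has at most one green part. By (3), the Gordon members of a chain form a nonempty initial segment.

By (1) and (3), a member of the chain lies in $\mathcal F_r$ if and only if it is Gordon and either has no successor or has a successor that is not Gordon. This holds for the last member of the segment and for no other member of the chain. So each chain contains exactly one member of $\mathcal F_r$. By (2), every partition of $n$ in $\mathcal F_r$ lies on a chain. Hence the number of chains is $F_r(n)$.

Comparing the two counts proves Theorem 1. $\blacksquare$

## 3. The bijection and an example

Start with a three-colored partition whose green parts all equal $1$. Merge the green parts into a single part, and then make moves until the partition lies in $\mathcal F_r$. The inverse map undoes moves, as in the lemma, until at most one green part remains, and then breaks that part into ones.

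Here is a complete chain for $n=14$.

| black | red | green | $(c_0;\,c_1,c_2,\dots)$ | $c_0-c_2$ | lies in |
|---|---|---|---|---|---|
| $1,1,2$ | $1,2,2,3$ | $2$ | $(2;\,1,1)$ | $1$ | no $\mathcal F_r$ |
| $1,2$ | $2,2,3$ | $3,1$ | $(3;\,2,1,1)$ | $2$ | $\mathcal F_2$ |
| $2$ | $2,3$ | $4,2,1$ | $(5;\,3,2,1,1)$ | $3$ | $\mathcal F_3$ |
| none | $2$ | $5,3,2,1,1$ | $(\infty;\,5,3,2,1,1)$ | $\infty$ | $\mathcal F_r$ for all $r\ge4$ |

## 4. A stronger statement with the same proof

For $r\ge2$ and $d\ge1$, let $\mathcal F_{r,d}$ be the set of three-colored partitions whose green parts $\gamma_1\ge\dots\ge\gamma_m$ satisfy
$$\gamma_j-\gamma_{j+r-1}\ge d\quad(1\le j\le m-r+1)\qquad\text{and}\qquad r+\#\{j:\gamma_j\ge d\}\le k+i_k .$$
The conventions about $\infty$ are those of Step 1. By (1), $\mathcal F_{r,2}=\mathcal F_r$.

Write $|\lambda|$ for the sum of the parts of $\lambda$, and $B(\lambda)$ and $R(\lambda)$ for the numbers of black and red parts. Write $g(\lambda)$ for the largest green part, with $g(\lambda)=0$ if there is none.

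**Theorem 2.** *For all $r\ge2$ and $d\ge1$,*
$$\sum_{\lambda\in\mathcal F_{r,d}}x^{B(\lambda)+g(\lambda)}\,y^{R(\lambda)+g(\lambda)}\,q^{|\lambda|}
=\frac1{1-xyq}\prod_{j\ge1}\frac1{(1-xq^j)(1-yq^j)} .$$

*Proof.* The difference condition says that, for each $a\ge1$, fewer than $r$ green parts lie in $\{a,\dots,a+d-1\}$. So $\lambda\in\mathcal F_{r,d}$ if and only if the inequality $c_a-c_{a+d}<r$ holds for all $a\ge1$ and fails for $a=0$. Such a partition is admissible, since
$$c_1<c_{d+1}+r\le c_d+r\le c_0 .$$

The first member of every chain satisfies the difference condition. After a move $\lambda\to\mu$, the partition $\mu$ satisfies it if and only if $\lambda$ satisfies it and has $c_0-c_d<r$. As in Step 3, each chain therefore contains exactly one member of $\mathcal F_{r,d}$, namely the last member that satisfies the difference condition.

A move lowers $B$ and $R$ by one and raises $g$ by one. So the monomial $x^{B+g}y^{R+g}q^{|\lambda|}$ is constant along each chain, and we may sum it over the first members instead. These have arbitrary black parts, arbitrary red parts and at most one green part. Their sum is the product on the right. $\blacksquare$

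Theorem 1 is the case $d=2$, $x=y=1$.
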